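\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The dispersive Hunter-Saxton equation]{Sharp global well-posedness for the dispersive Hunter-Saxton equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dispersive Hunter-Saxton equation on the line is globally well-posed for data with $u_x\in H^s$, for every $s\geq0$. The data need not be bounded. Earlier results required $s>\frac12$ and $u\in L^\infty$. Uniqueness holds among all weak solutions with $u_x\in L^2_{t,x}$. The range is sharp: such a solution exists only if the initial energy is finite, and the flow is discontinuous in every Sobolev space below the energy space.

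The proof combines a normal form with a commutator estimate for the time integral of the nonlocal term.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the dispersive Hunter-Saxton equation on the line,
\begin{equation}\label{HS}
\left\{\begin{aligned}
&u_t+uu_x+u_{xxx}=\frac12\D_x^{-1}(u_x^2),\\
&u(0)=u_0.
\end{aligned}\right.
\end{equation}
Here $u$ is real, $t\geq0$, and $\D_x^{-1}f(x)=\int_{-\infty}^xf(y)\,dy$. Smooth solutions conserve the energy
\[
E=\int_\R u_x^2\,dx,
\]
and our goal is to solve \eqref{HS} assuming only that $E$ is finite.

Without the third order term, \eqref{HS} is the model derived by Hunter-Saxton \cite{HS} for orientation waves in nematic liquid crystals. That equation has global weak solutions of finite energy \cite{BC}, which are unique only under an admissibility condition \cite{Daf,GrH}. Guelmame-Houamed \cite{GH} recently showed that its dissipative flow does not preserve the regularity $u_x\in H^s$ when $0<s\leq\frac12$.

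The dispersive regularization \eqref{HS} is due to Hunter-Zheng \cite{HZ}. (The same name is used for $u_{xt}=u+2uu_{xx}+u_x^2$, a different equation whose solutions can blow up; see \cite{DL}.) To describe what is known about \eqref{HS}, we set for $s\geq0$
\[
Y^s=\{u\in C(\R):u_x\in H^s\},\qquad X^s=Y^s\cap L^\infty,
\]
with norms $|u(0)|+\|u_x\|_{H^s}$ and $\|u\|_{L^\infty}+\|u_x\|_{H^s}$ respectively. Thus $X^s=L^\infty\cap\dot H^1\cap\dot H^{1+s}$, while $Y^0$ consists of all functions of finite energy. Ai-Avadanei \cite{AA} proved that \eqref{HS} is globally well-posed in $X^s$ for $\frac12<s\leq1$. To our knowledge this is the best result to date. In that range the solutions are bounded and Lipschitz, and both properties are used in the proof.

By a \emph{weak solution} on $[0,T]$ we mean a function $u\in L^2([0,T];Y^0)$ which satisfies the equation in the sense of distributions. The requirement $u_x\in L^2_{t,x}$ says exactly that the source term belongs to $L^1_tL^\infty_x$. A weak solution has $u_t\in L^1_tH^{-2}_{loc}$, so its initial value is a well-defined distribution. Our first theorem determines when the Cauchy problem can be solved in this class:

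\begin{theorem}\label{t:weak}
Let $T>0$ and let $u_0$ be a real distribution. Then \eqref{HS} has a weak solution on $[0,T]$ if and only if $u_0\in Y^0$. In that case the weak solution is unique, belongs to $C([0,T];Y^0)$, and has constant energy.
\end{theorem}

In particular, no admissibility condition is needed. The resulting flow is continuous and preserves all higher regularity:

\begin{theorem}\label{t:gwp}
Let $s\geq0$, and let $Z$ be either $Y^s$ or $X^s$. Then \eqref{HS} is globally well-posed in $Z$. That is, for all $u_0\in Z$ and $T>0$ the weak solution belongs to $C([0,T];Z)$, and it depends continuously in this space on $u_0\in Z$.
\end{theorem}

We also obtain scale invariant growth bounds:

\begin{theorem}\label{t:growth}
If $0\leq s\leq1$ and $u_0\in Y^s$, then for all $t\geq0$,
\begin{equation}\label{growth}
\|u_x(t)\|_{\dot H^s}\lesssim\|\D_xu_0\|_{\dot H^s}+E^{1/2}(Et)^{s/2}.
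\end{equation}
If $u_0\in X^0$, then
\begin{equation}\label{growth-infty}
\|u(t)\|_{L^\infty}\leq\|u_0\|_{L^\infty}+C\big(Et+E^{1/2}t^{1/6}\big).
\end{equation}
The constants are absolute.
\end{theorem}

The bounds in \cite{AA} for the left side of \eqref{growth} are $O(t^2)$ for $\frac12<s<1$ and $O(t^{1/2})$ for $s=1$, with constants depending on $\|u_0\|_{L^\infty}$. The estimate \eqref{growth-infty} is a rescaled form of the pointwise bound proved there.

Finally, Theorem \ref{t:gwp} fails for every $s<0$, even if the solutions are only measured as distributions:

\begin{theorem}\label{t:ill}
There are data $u_0^n\in C_c^\infty(\R)$, tending to zero in $L^\infty\cap H^{1+s}$ for every $s<0$, whose solutions satisfy $u^n\to+\infty$ locally uniformly on $(0,\infty)\times\R$. Moreover, $\sup_xu^n(t,x)-\inf_xu^n(t,x)\to\infty$ for every $t>0$.
\end{theorem}

This last theorem is elementary. Its second assertion is invariant under time-dependent Galilean transformations, so the norm inflation in $L^\infty$ does not depend on how $\D_x^{-1}$ is normalized. A related obstruction for the nondispersive equation, due to Guo-Ye-Yin, is discussed in \cite{GH}.

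The main difficulty in the paper is uniqueness. Adding a constant to the data translates the solution, so the difference $w$ of two solutions has to be estimated with one derivative less than the solutions themselves. If $u_x\in H^s$ and $w_x\in H^{s-1}$, then the linearized source $\D_x^{-1}(u_xw_x)$ makes sense only for $s\geq\frac12$. Kato's smoothing effect \cite{Kato} recovers the missing derivative on bounded intervals, but $\D_x^{-1}$ integrates over a half-line.

For this reason we do not linearize the source. For each solution separately, we express the time integral of the energy on a half-line through a quadratic form $\la A\zeta,\zeta\ra$. Here $\zeta$ is a corrected version of $u_x$, and the symbol of $A$ is essentially a step function integrated along the Airy flow. When the two identities are subtracted, the term which would lose a derivative appears only in a commutator with $A$, and this commutator is bounded on $L^2$. All estimates are made relative to the characteristics of the low frequency part of $u$, so that $u$ need not be bounded.

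Symbols built by integration along bicharacteristics are familiar from the work of Doi \cite{Doi} and Craig-Kappeler-Strauss \cite{CKS} on smoothing. The variable $\zeta$ comes from a normal form in the sense of Shatah \cite{Sh}; it is a truncation of the formal normal form used in \cite{AA} to build a modified energy. For unconditional uniqueness in the case of KdV, see Zhou \cite{Zhou} and the normal form proof of Babin-Ilyin-Titi \cite{BIT}.

Existence and continuous dependence follow from uniqueness by compactness. The necessary bounds come from viewing the equation for $u_x$ as a linear flow which is unitary on $L^2$, and controlling this flow on $H^1$ in terms of $E$ alone. Here we use a modified energy in the spirit of \cite{HITW,AA}, together with an interaction functional of the type studied by Planchon-Vega \cite{PV}.

Section \ref{s:prelim} collects the linear tools. In Section \ref{s:nf} we introduce the normal form and show that weak solutions are continuous in $Y^0$. Section \ref{s:diff} contains the difference estimate, and Section \ref{s:energy} the energy estimates. Theorems \ref{t:weak}--\ref{t:growth} are proved in Section \ref{s:gwp}, and Theorem \ref{t:ill} in Section \ref{s:ill}.

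\section{Preliminaries}\label{s:prelim}

We write $\|\cdot\|_p$ for the norm of $L^p(\R)$ and $\la\cdot,\cdot\ra$ for the $L^2$ inner product. Time norms are taken over $[0,T]$. We set $\la x\ra=(1+x^2)^{1/2}$, $\lambda=\la\xi\ra$ and $D=-i\D_x$. We fix an even $\psi\in C_c^\infty((-2,2))$ with $0\leq\psi\leq1$ and $\psi=1$ on $[-1,1]$. Every $u\in Y^0$ satisfies
\begin{equation}\label{holder}
|u(x)-u(y)|\leq\|u_x\|_2|x-y|^{1/2}.
\end{equation}

\subsection{Frequency projections}
For $\kappa>0$ let $P_\kappa=\psi(D/\kappa)$. Its kernel is $\kappa\varphi(\kappa x)$, with $\varphi$ a real even Schwartz function. Let $J_\kappa$ be the multiplier with symbol $(1-\psi(\xi/\kappa))/(i\xi)$. Its kernel is $\mathbf 1_{x>0}-\int_{-\infty}^{\kappa x}\varphi$, which is $O(\la\kappa x\ra^{-n})$ for every $n$. Hence
\begin{equation}\label{bernstein}
\begin{aligned}
\|P_\kappa f\|_\infty&\lesssim\kappa^{1/2}\|f\|_2,&\qquad\|P_\kappa f\|_2&\lesssim\kappa^{1/2}\|f\|_1,\\
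\|J_\kappa f\|_\infty&\lesssim\kappa^{-1/2}\|f\|_2,&\|J_\kappa f\|_\infty&\lesssim\|f\|_1.
\end{aligned}
\end{equation}
For $u\in Y^0$ we have $u=P_\kappa u+J_\kappa u_x$. We abbreviate
\[
P=P_1,\qquad J=J_1,\qquad K=J_{1/2},
\]
so that $\D_xKJ=J$. Both $J$ and $K$ map $L^1$ to $L^2$, and $H^\sigma$ to $H^{\sigma+1}$.

\subsection{The Weyl calculus}
An order function is a positive function $m$ on $\R^2$ such that $m(p)\leq C\la p-p'\ra^nm(p')$ for some $C,n$. The class $S(m)$ consists of the smooth symbols $a(x,\xi)$ with $|\D_x^j\D_\xi^ka|\lesssim_{j,k}m$ for all $j,k\geq0$. We denote the Weyl quantization by $a^w$, and write $a^wq^w=(a\#q)^w$. We use the following facts, in which all bounds depend only on the symbol seminorms and on the constants $C,n$.
\begin{enumerate}
\item[(W1)] If $a\in S(1)$, then $a^w$ is bounded on $L^2$.
\item[(W2)] If $a\in S(m_1)$ and $q\in S(m_2)$, then $a\#q\in S(m_1m_2)$.
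\item[(W3)] If $a,q$ are symbols with $\D_\xi a\in S(m_1)$, $\D_xq\in S(m_2)$, $\D_xa\in S(m_3)$ and $\D_\xi q\in S(m_4)$, then $[a^w,q^w]$ has symbol in $S(m_1m_2+m_3m_4)$.
\end{enumerate}
For (W1) and (W2), see \cite[Theorems 4.17, 4.18 and 4.23]{Zw}. There (W2) is proved for the product $\#_\hbar$ with Planck constant $\hbar$, uniformly in $0<\hbar\leq1$. Since $a\#_{-\hbar}q=q\#_\hbar a$, differentiation in $\hbar$ gives
\[
a\#q-q\#a=\frac1{2i}\int_{-1}^1\big(\D_\xi a\,\#_\hbar\,\D_xq-\D_xa\,\#_\hbar\,\D_\xi q\big)\,d\hbar,
\]
and (W3) follows.

If $b\in Y^0$ has Fourier support in $[-2,2]$, then $\|\D_x^jb\|_\infty\lesssim_j\|b_x\|_2$ for $j\geq1$. Thus (W1)--(W3) give, for all real $\sigma$ and $k$,
\begin{equation}\label{comm}
\|[b,K]f\|_{H^{\sigma+2}}+\|[b,KJ]f\|_{H^{\sigma+3}}+\|[b,P]f\|_{H^k}\lesssim\|b_x\|_2\|f\|_{H^\sigma}.
\end{equation}

\subsection{A linear equation}
For a real coefficient $b$ we write
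\[
\cL_b=\D_t+b\D_x+\D_x^3,\qquad V_b=b\D_x+\tfrac12b_x=(ib\xi)^w.
\]
The operator $V_b$ is skew-symmetric. For smooth functions,
\begin{equation}\label{leibniz}
\cL_b(f\tilde f)=f\cL_b\tilde f+\tilde f\cL_bf+3(f_x\tilde f_x)_x.
\end{equation}
The next lemma justifies our computations with weak solutions.

\begin{lemma}\label{l:linear}
Let $b\in L^2_tY^0$ have spatial Fourier support in $[-2,2]$. Suppose that $f\in L^2_tL^2_x$ and $\cL_bf\in L^1_tL^2_x$.
\begin{enumerate}
\item[(a)] We have $f\in C_tL^2_x$, and for every $t_0\in[0,T]$,
\begin{equation}\label{L2}
\|f\|_{L^\infty_tL^2_x}\leq e^{\|b_x\|_{L^1_tL^\infty_x}}\big(\|f(t_0)\|_2+\|\cL_bf\|_{L^1_tL^2_x}\big).
\end{equation}
\item[(b)] There are $f_n\in\bigcap_kW^{1,1}_tH^k_x$, compactly supported in $x$, such that $f_n\to f$ in $C_tL^2_x$ and $\cL_bf_n\to\cL_bf$ in $L^1_tL^2_x$.
\item[(c)] If also $f\in L^2_tH^1_x$, then \eqref{leibniz} holds in distributions with $\tilde f=f$. Moreover,
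\begin{equation}\label{weighted}
\frac d{dt}\int\phi f^2\,dx=\int(\cL_b\phi+b_x\phi)f^2+2\phi f\cL_bf-3\phi_xf_x^2\,dx
\end{equation}
whenever $\phi$ is $C^1$ in $t$ and smooth in $x$, and $\phi$, $\phi_x$, $\cL_b\phi$ are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\cL_bP_\kappa f=P_\kappa\cL_bf+[b,P_\kappa]f_x$. By Friedrichs' lemma, for almost every $t$ the commutator is $O(\|b_x\|_\infty\|f\|_2)$ in $L^2$ and tends to zero as $\kappa\to\infty$. So $\cL_bP_\kappa f\to\cL_bf$ in $L^1_tL^2_x$. For fixed $\kappa$, \eqref{holder} shows that $[\cL_b,\psi(x/\ell)]P_\kappa f\to0$ in $L^1_tL^2_x$ as $\ell\to\infty$. We may therefore choose $f_n=\psi(x/\ell_n)P_nf$ so that $f_n\to f$ in $L^2_tL^2_x$ and $\cL_bf_n\to\cL_bf$ in $L^1_tL^2_x$.

Integration by parts proves \eqref{L2} for $f_n$ and for $f_n-f_m$. Averaging the latter estimate over $t_0$ shows that $f_n$ is Cauchy in $C_tL^2_x$. This gives (a) and (b). In case (c) we also have $f_n\to f$ in $L^2_tH^1_x$, which lets us pass to the limit in both identities.
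\end{proof}

\section{The normal form}\label{s:nf}

Let $u$ be a weak solution. In this section and the next we use the notation
\[
v=u_x,\qquad b=Pu,\qquad\beta=b_x=Pv,\qquad h=Jv,\qquad g=Kh.
\]
Thus $u=b+h$, $v=\beta+h_x$ and $g_x=h$. Also $\|\beta\|_2+\|h\|_2\approx\|v\|_{H^{-1}}$. Set
\[
Q=P(uv)-b\beta=[P,b]v+P(h\beta)+\tfrac12\D_xP(h^2).
\]
Applying $P$, $\D_xP$ and $1-P$ to \eqref{HS}, we obtain
\begin{align}
\cL_bb&=\tfrac12P\D_x^{-1}(v^2)-Q,\label{eq-b}\\
\cL_b\beta&=\tfrac12P(v^2)-\beta^2-Q_x,\label{eq-beta}\\
\cL_bh&=\tfrac12J(v^2)-hv+Q=:N.\label{eq-h}
\end{align}

We call an expression \emph{smoothing} if it is a finite sum of terms $W(v,v)$ or $W(v,v,v)$, where $W$ is a fixed multilinear map which is bounded both from copies of $H^{-1}$ to $H^1$ and from copies of $L^2$ to $H^2$. A commutator with $b$ depends only on $\beta$, and hence linearly on $v$. By \eqref{comm} and \eqref{bernstein}, the expressions $Q$, $Q_x$ and $\beta^2$ are smoothing. In particular,
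\begin{equation}\label{N}
\|N\|_2+\|\cL_b\beta\|_2\lesssim\|v\|_2^2\in L^1_t.
\end{equation}
Lemma \ref{l:linear} therefore applies to $h$ and $\beta$, and it shows that
\begin{equation}\label{Hminus}
v\in C_tH^{-1}_x.
\end{equation}

We define the normal form variables
\[
z=h+\tfrac16g^2-\tfrac16KJ(h^2),\qquad\zeta=z_x.
\]

\begin{lemma}\label{l:nf}
The expression $z-h$ is smoothing, and there is a smoothing expression $R_0$ such that
\begin{equation}\label{eq-z}
\cL_bz=R:=R_0+\tfrac13gKN-\tfrac13KJ(hN).
\end{equation}
\end{lemma}

\begin{proof}
Substitute $v=\beta+h_x$ in \eqref{eq-h}, and use $J(\beta h_x)=(1-P)(\beta h)-J(\beta_xh)$. This gives
\[
N=-hh_x+\tfrac12J(h_x^2)+r,\qquad r=Q-P(\beta h)+J\big(\tfrac12\beta^2-\beta_xh\big).
\]
We also have $\cL_bg=KN+[b,K]h_x\in L^1_tH^1_x$. By Lemma \ref{l:linear}(c), applied to $g$ and to $h$,
\begin{align*}
\cL_b(g^2)&=2gKN+2g[b,K]h_x+6hh_x,\\
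\cL_bKJ(h^2)&=2KJ(hN)+3J(h_x^2)+[b,KJ](h^2)_x.
\end{align*}
The terms $hh_x$ and $J(h_x^2)$ cancel in $\cL_bz$, and we arrive at \eqref{eq-z} with
\[
R_0=r+\tfrac13g[b,K]h_x-\tfrac16[b,KJ](h^2)_x.
\]

To check the smoothing property, let $\sigma\in\{0,1\}$ and $v\in H^{\sigma-1}$. Then $\beta$ lies in every $H^k$, $h\in H^\sigma$, $g\in H^{\sigma+1}$, and $h^2\in H^{\sigma-1}$; for $\sigma=0$ the last claim uses $L^1\subset H^{-1}$. By \eqref{comm} and the algebra property of $H^{\sigma+1}$, every term of $z-h$ and $R_0$ lies in $H^{\sigma+1}$, with the corresponding multilinear bound.
\end{proof}

Differentiating \eqref{eq-z}, we find
\begin{equation}\label{eq-zeta}
\zeta_t+\zeta_{xxx}+V_b\zeta=G:=R_x-\tfrac12\beta\zeta,
\end{equation}
and $v$ is recovered from
\begin{equation}\label{rho}
v=\zeta+\rho,\qquad\rho:=\beta-(z-h)_x.
\end{equation}

\begin{proposition}\label{p:reg}
Every weak solution on $[0,T]$ belongs to $C([0,T];Y^0)$.
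\end{proposition}

\begin{proof}
By \eqref{Hminus} and Lemma \ref{l:nf}, we have $\rho\in C_tL^2_x$ and $R_0\in C_tH^1_x$. Further,
\[
\|gKN\|_{H^1}+\|KJ(hN)\|_{H^1}\lesssim\|h\|_2\|N\|_2,
\]
which is integrable in time by \eqref{N} and \eqref{Hminus}. Thus $\zeta\in L^2_tL^2_x$ and $\cL_b\zeta=R_x-\beta\zeta\in L^1_tL^2_x$. Lemma \ref{l:linear} gives $\zeta\in C_tL^2_x$, so $v\in C_tL^2_x$. Lastly, \eqref{eq-b} shows that $b_t(\cdot,0)\in L^1_t$. Hence $u(t,0)=b(t,0)+h(t,0)$ is continuous.
\end{proof}

\section{An estimate for differences of solutions}\label{s:diff}

This section is devoted to the following estimate. Only the difference of the data is assumed to be bounded.

\begin{proposition}\label{p:diff}
There is an absolute constant $\eps\in(0,1)$ with the following property. Let $u_1,u_2$ be weak solutions on $[0,T]$ such that
\[
T\leq\eps,\qquad\|\D_xu_i\|_{L^\infty_tL^2_x}\leq\eps,\qquad\Delta_0:=\|u_1(0)-u_2(0)\|_{X^0}\leq1.
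\]
Then
\[
\|P(u_1-u_2)\|_{L^\infty_{t,x}}+\|\D_x(u_1-u_2)\|_{L^\infty_tH^{-1}_x}\lesssim\Delta_0.
\]
\end{proposition}

We attach the index $i$ to the quantities of Section \ref{s:nf} built from $u_i$, and write $\delta f=f_1-f_2$. Implicit constants do not depend on $\eps$. At each time, every smoothing expression $W$ satisfies
\begin{equation}\label{smoothing}
\|W_i\|_{H^2}\lesssim\eps^2,\qquad\|\delta W\|_{H^1}\lesssim\eps\|\delta v\|_{H^{-1}}.
\end{equation}
Together with \eqref{N} and \eqref{rho}, this gives
\begin{equation}\label{basic}
\|h_i\|_{H^1}+\|\rho_i\|_{H^1}+\|\zeta_i\|_2+\|N_i\|_2+\|\cL_{b_i}\beta_i\|_2\lesssim\eps,\qquad\|\delta\rho\|_2\lesssim\|\delta v\|_{H^{-1}}.
\end{equation}

\subsection{Characteristics and local energy}
By Proposition \ref{p:reg}, \eqref{eq-b} and \eqref{eq-beta}, the functions $b_i$ and $\beta_i$ are $C^1$ in $(t,x)$. A \emph{characteristic} is a solution of $\dot\gamma=b_1(t,\gamma)$. Since $\|\beta_1\|_\infty\lesssim1$, the characteristics foliate $[0,T]\times\R$. For $j\in\mathbb Z$, let $\gamma_j$ be the one starting at $j$. Then $|\gamma_j(t)-\gamma_k(t)|\approx|j-k|$. We set
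\[
I_j(t)=[\gamma_j(t),\gamma_{j+1}(t)),\qquad\Omega_j=\{(t,x):x\in I_j(t)\},\qquad\|f\|_{LE}=\sup_j\|f\|_{L^2(\Omega_j)}.
\]
Each characteristic stays in a single $\Omega_j$.

Subtracting the two copies of \eqref{eq-b} gives
\begin{equation}\label{eq-db}
(\D_t+b_1\D_x)\delta b=\tfrac12P\D_x^{-1}\delta(v^2)-\delta\beta_{xx}-\delta Q-\beta_2\,\delta b.
\end{equation}
The first three terms on the right are $O(1)$. Gr\"onwall's inequality along each characteristic then shows that $\|\delta b\|_{L^\infty_{t,x}}\lesssim1$. Consequently
\[
\Delta:=\|\delta b\|_{L^\infty_{t,x}}+\|\delta v\|_{L^\infty_tH^{-1}_x}+\|\delta v\|_{LE}
\]
is finite, and it suffices to prove
\begin{equation}\label{goal}
\Delta\lesssim\Delta_0+\eps^{1/2}\Delta.
\end{equation}

\subsection{Weighted bounds for the remainders}
Let $\omega(x)=\la x\ra^{-2}$, and define $\mu(t,x)>0$ by
\[
\mu^2=\omega(x-\gamma_0(t))+\omega*\big(h_1^2+h_2^2+\beta_1^2+\beta_2^2\big).
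\]
From the corresponding properties of $\omega$ we have, uniformly in $t$,
\begin{equation}\label{mu}
\mu\lesssim1,\qquad|\D_x^k\mu|\lesssim_k\mu,\qquad\mu(x)\lesssim\la x-y\ra\mu(y).
\end{equation}
So $\mu$ is an order function and $\mu^{\pm1}\in S(\mu^{\pm1})$. At each time we put
\[
\|f\|_\mu=\|\mu f\|_2+\|f\|_{H^{-1}}.
\]
By \eqref{basic}, $\|\delta\zeta\|_\mu\lesssim\|\delta v\|_\mu$.

\begin{lemma}\label{l:mu}
The weight $\mu$ has the following properties.
\begin{enumerate}
\item[(a)] $|g_i|+|\D_x^k\beta_i|\lesssim_k\mu$ for all $k\geq0$.
\item[(b)] $\|g_if\|_{H^1}\lesssim\|\mu f\|_{H^1}$ and $\|h_if\|_{H^{-1}}\lesssim\|\mu f\|_2$.
\item[(c)] $\|\mu Kf\|_{H^1}\lesssim\|\mu f\|_2$ and $\|\mu Jf\|_2\lesssim\|\mu f\|_1$.
\item[(d)] If $a\in S(1)$, then $\|a^wf\|_\mu\lesssim\|f\|_\mu$. If $a\in S(\mu+\lambda^{-1})$, then $\|a^wf\|_2\lesssim\|f\|_\mu$.
\item[(e)] $\int_0^T\|\delta v\|_\mu\,dt\lesssim\eps^{1/2}\Delta$.
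\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functions $g_i$ and $\D_x^k\beta_i$ are convolutions of $h_i$ and $\beta_i$ with bounded, rapidly decaying kernels. The claim follows by Cauchy-Schwarz.

(b) On each unit interval $I$ we have $\int_Ih_i^2\lesssim\inf_I\mu^2$. Sobolev embedding on these intervals shows that multiplication by $h_i/\mu$ maps $H^1$ to $L^2$. By duality it maps $L^2$ to $H^{-1}$. Since $\D_xg_i=h_i$, part (a) and \eqref{mu} then show that multiplication by $g_i/\mu$ is bounded on $H^1$.

(c) By \eqref{mu}, $\mu\,|k*f|\lesssim(\la\cdot\ra|k|)*(\mu|f|)$ for any kernel $k$. We apply Young's inequality, recalling that $\D_xK=1-P_{1/2}$.

(d) If $a\in S(1)$, then $\mu a^w\mu^{-1}$ and $\la D\ra^{-1}a^w\la D\ra$ are bounded on $L^2$ by (W1) and (W2). If $a\in S(\mu+\lambda^{-1})$, we split
\[
a=\frac{\mu a}{\mu+\lambda^{-1}}+\frac{\lambda^{-1}a}{\mu+\lambda^{-1}}=:a'+a'',\qquad a'\in S(\mu),\quad a''\in S(\lambda^{-1}).
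\]
Then $(a')^w\mu^{-1}$ and $(a'')^w\la D\ra$ are bounded on $L^2$.

(e) Let $f$ be $h_i$ or $\beta_i$. Since $\delta b$ is bounded, \eqref{basic} gives $\|f\|_{H^1}+\|\cL_{b_1}f\|_2\lesssim1$. Since $b_1$ is Lipschitz in $x$, the weight $\phi_j=\omega(x-\gamma_j(t))$ satisfies $|\cL_{b_1}\phi_j|+|\D_x\phi_j|\lesssim\phi_j$. Hence \eqref{weighted} yields
\[
\sup_t\int\phi_jf^2\,dx\lesssim\int\phi_j(0)f(0)^2\,dx+\int_0^T\!\!\int\phi_j\big(f^2+f_x^2+|\cL_{b_1}f|^2\big)\,dx\,dt.
\]
The integral on the left equals $(\omega*f^2)(t,\gamma_j(t))$, and $\sum_j\phi_j\lesssim1$. Summing in $j$ and using \eqref{mu}, we get $\sum_j\sup_{\Omega_j}\mu^2\lesssim1$. Therefore $\|\mu\,\delta v\|_{L^2_{t,x}}\lesssim\|\delta v\|_{LE}$, and (e) follows from Cauchy-Schwarz in time.
\end{proof}

\begin{lemma}\label{l:rem}
At each time,
\[
\|\delta R\|_{H^1}+\|\delta G\|_2\lesssim\|\delta v\|_\mu,\qquad|\la G_1,f\ra|\lesssim\|f\|_\mu\quad\text{for all }f\in L^2.
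\]
\end{lemma}

\begin{proof}
We start from
\[
\delta N=\tfrac12J\big((v_1+v_2)\delta v\big)-h_1\delta v-v_2\,\delta h+\delta Q.
\]
Because $\delta h_x=\delta v-\delta\beta$, we have $\|\mu\,\delta h\|_\infty\lesssim\|\mu\,\delta h\|_{H^1}\lesssim\|\delta v\|_\mu$. Using this for the third term, Lemma \ref{l:mu}(c) for the first, and \eqref{smoothing} for the last, we obtain
\[
\|\mu\,\delta N\|_2\lesssim\|\delta v\|_\mu.
\]
Parts (b) and (c) of Lemma \ref{l:mu} give
\begin{align*}
\|\delta(gKN)\|_{H^1}&\lesssim\|\delta g\|_{H^1}\|KN_2\|_{H^1}+\|g_1K\delta N\|_{H^1}\lesssim\|\delta h\|_2+\|\mu\,\delta N\|_2,\\
\|KJ\delta(hN)\|_{H^1}&\lesssim\|N_2\,\delta h\|_1+\|h_1\delta N\|_{H^{-1}}\lesssim\|\delta h\|_2+\|\mu\,\delta N\|_2.
\end{align*}
As $R_0$ is smoothing, this proves the bound for $\delta R$. The bound for $\delta G$ follows, since
\[
\|\delta(\beta\zeta)\|_2\lesssim\|\mu\,\delta\zeta\|_2+\|\delta\beta\|_\infty\|\zeta_2\|_2\lesssim\|\delta v\|_\mu.
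\]

For the last claim we drop the index $1$ and write
\[
G=\Big(\D_xR_0-\tfrac13J(hN)+\tfrac13hKN\Big)+\Big(\tfrac13g\,\D_xKN-\tfrac12\beta\zeta\Big).
\]
The first bracket is $O(1)$ in $H^1$. By Lemma \ref{l:mu}(a), the second is $\mu$ times a function which is $O(1)$ in $L^2$.
\end{proof}

\subsection{The estimate for $\delta v$}
We first treat the low frequencies. By \eqref{eq-beta},
\[
(\D_t+b_1\D_x)\delta\beta=\tfrac12P\big((v_1+v_2)\delta v\big)+H,\qquad H=-\delta\beta_{xxx}-\delta b\,\D_x\beta_2-\delta(\beta^2+Q_x),
\]
and $\|H\|_{H^1}\lesssim\Delta$ at each time. Integrating along characteristics gives
\[
\sup_{\Omega_j}|\delta\beta|\lesssim\sup_{I_j(0)}|\delta\beta(0)|+\int_0^T\sup_{I_j(t)}|H|\,dt+\|\delta v\|_{LE}\sum_k\la j-k\ra^{-2}\|v_1+v_2\|_{L^2(\Omega_k)}.
\]
We take the $\ell^2$ norm in $j$, using $\sum_j\sup_{I_j(t)}|f|^2\lesssim\|f\|_{H^1}^2$. The result is
\begin{equation}\label{dbeta}
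\|\delta\beta\|_{L^\infty_tL^2_x}\lesssim\Delta_0+\eps\Delta.
\end{equation}

For the high frequencies, \eqref{eq-z} gives $\cL_{b_1}\delta z=\delta R-\delta b\,\zeta_2$. By Lemmas \ref{l:mu}(e) and \ref{l:rem}, the right side is $O(\eps^{1/2}\Delta)$ in $L^1_tL^2_x$. Also $\|\delta z(0)\|_2\lesssim\Delta_0$. We apply \eqref{L2}, and then \eqref{weighted} with $\phi=\arctan(x-\gamma_j(t))$. For this weight, $\phi_x=\omega(x-\gamma_j(t))$ and
\[
\cL_{b_1}\phi=\big(b_1(t,x)-b_1(t,\gamma_j(t))\big)\phi_x+\phi_{xxx}=O(1).
\]
We obtain
\[
\|\delta z\|_{L^\infty_tL^2_x}+\|\delta z_x\|_{LE}\lesssim\Delta_0+\eps^{1/2}\Delta.
\]
Now $\delta v=\delta z_x+\delta\beta-\D_x\delta(z-h)$, where the last term is $O(\eps\Delta)$ in $L^\infty_tL^2_x$ by \eqref{smoothing}. Together with \eqref{dbeta}, this proves
\begin{equation}\label{dv}
\|\delta v\|_{L^\infty_tH^{-1}_x}+\|\delta v\|_{LE}\lesssim\Delta_0+\eps^{1/2}\Delta.
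\end{equation}

\subsection{The energy on a half-line}
Fix a smooth real function $\Theta$ with $\Theta(x)=\min(x,0)$ for $|x|\geq1$. Then $\chi=\Theta'$ equals $1$ for $x\leq-1$ and $0$ for $x\geq1$. The following lemma is the central step of the proof.

\begin{lemma}\label{l:half}
For every characteristic $\gamma$ and every $t_0\in[0,T]$,
\[
\left|\int_0^{t_0}\!\!\int\chi(x-\gamma(t))\,(\zeta_1^2-\zeta_2^2)\,dx\,dt\right|\lesssim\Delta_0+\eps^{1/2}\Delta.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the symbol.} For $0\leq\tau\leq1$ define
\[
\alpha(\tau,x,\xi)=\frac{\Theta(x)-\lambda\Theta(y)}{3\lambda^2},\qquad y=\frac x\lambda-3\lambda\tau,\qquad\lambda=\la\xi\ra.
\]
Regarding $\alpha$ as a function of $(\tau,x,\lambda)$, we compute
\[
\D_\tau\alpha=\chi(y),\qquad\D_x\alpha=\frac{\chi(x)-\chi(y)}{3\lambda^2},\qquad
\D_\lambda\alpha=-\frac{2\Theta(x)}{3\lambda^3}+\frac{\Theta(y)}{3\lambda^2}-\frac{\chi(y)\D_\lambda y}{3\lambda}.
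\]
In particular,
\begin{equation}\label{transport}
\D_\tau\alpha+3\lambda^2\D_x\alpha=\chi(x).
\end{equation}

We have $\alpha=\tau$ for $x\leq-\lambda$ and $\alpha=0$ for $x\geq4\lambda^2$. In the region $|x|\leq4\lambda^2$ we have $|\Theta(x)|\lesssim\lambda^2$ and $|\Theta(y)|\lesssim\lambda$, and all derivatives of $y$ of positive order in $(x,\lambda)$ are bounded. Also $\lambda^{-1}\lesssim\la x\ra^{-1/2}$ there. Hence, uniformly in $\tau$,
\begin{equation}\label{symbol}
\alpha\in S(1),\qquad\D_\xi\alpha\in S(\lambda^{-1}),\qquad\D_x\alpha\in S\big(\lambda^{-1}\la x\ra^{-1/2}\big).
\end{equation}
When $\tau=0$, the symbol vanishes for $|x|\geq\lambda$ and is $O(\lambda^{-1})$ for $|x|\leq\lambda$. With \eqref{symbol}, this gives
\begin{equation}\label{final}
\alpha(0,\cdot,\cdot)\in S(\lambda^{-1}).
\end{equation}

\emph{Step 2: the commutators.} For $0\leq t\leq t_0$ let
\[
a(t,x,\xi)=\alpha(t_0-t,x-\gamma(t),\xi),\qquad A(t)=a(t)^w.
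\]
Since $a$ is real and even in $\xi$, the operator $A$ is self-adjoint and preserves real functions. We have the exact formulas
\[
[\D_x,A]=(a_x)^w,\qquad[\D_x^3,A]=\big(-3\xi^2a_x+\tfrac14a_{xxx}\big)^w.
\]
Combining them with \eqref{transport} and $\lambda^2=1+\xi^2$, we find
\begin{equation}\label{heisenberg}
A_t+[\D_x^3+V_{b_1},A]=-\chi(x-\gamma)+B,\qquad B=\big(3a_x+\tfrac14a_{xxx}\big)^w+[V_{b_1-\dot\gamma},A].
\end{equation}
The operator $V_{b_1-\dot\gamma}$ has symbol $q=i\big(b_1(t,x)-b_1(t,\gamma(t))\big)\xi$. By Lemma \ref{l:mu}(a) and \eqref{holder},
\[
\D_xq\in S(\mu\lambda),\qquad\D_\xi q\in S\big(\la x-\gamma\ra^{1/2}\big).
\]
So \eqref{symbol} and (W3) show that the self-adjoint operator $B$ has symbol in $S(\mu+\lambda^{-1})$. By Lemma \ref{l:mu}(d),
\begin{equation}\label{B}
\|Bf\|_2\lesssim\|f\|_\mu.
\end{equation}
Next, all $x$-derivatives of $\delta b$ are $O(\|\delta b\|_\infty)$ by Bernstein's inequality. Applying (W3) to the symbol $i\xi\,\delta b$ in the same way gives
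\begin{equation}\label{key}
\big\|[V_{\delta b},A]\big\|_{L^2\to L^2}\lesssim\|\delta b\|_\infty.
\end{equation}

\emph{Step 3: the identity.} From \eqref{eq-zeta},
\[
\frac d{dt}\la A\zeta_i,\zeta_i\ra=\big\la(A_t+[\D_x^3+V_{b_i},A])\zeta_i,\zeta_i\big\ra+2\la A\zeta_i,G_i\ra.
\]
To justify this, we apply the computation to the approximations of $\zeta_i$ given by Lemma \ref{l:linear}(b). We may pass to the limit because, by Step 2, the operators on the right are bounded on $L^2$ uniformly in $t$.

We insert \eqref{heisenberg} and $V_{b_2}=V_{b_1}-V_{\delta b}$, subtract the two identities, and integrate in time:
\begin{align*}
\int_0^{t_0}\!\!\int\chi(x-\gamma)\,\delta(\zeta^2)\,dx\,dt
&=-\Big[\la A\delta\zeta,\zeta_1+\zeta_2\ra\Big]_{t=0}^{t=t_0}+\int_0^{t_0}\big\la[V_{\delta b},A]\zeta_2,\zeta_2\big\ra\,dt\\
&\quad+\int_0^{t_0}\la B\delta\zeta,\zeta_1+\zeta_2\ra+2\la A\delta\zeta,G_1\ra+2\la A\zeta_2,\delta G\ra\,dt.
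\end{align*}
The boundary term at $t=0$ is $O(\|\delta\zeta(0)\|_2)=O(\Delta_0)$. By \eqref{final}, the one at $t=t_0$ is $O(\eps\|\delta\zeta(t_0)\|_{H^{-1}})=O(\eps\Delta)$. The first integral on the right is $O(\eps\Delta)$ by \eqref{key}. Each term in the last integrand is $O(\|\delta v\|_\mu)$, by \eqref{B}, Lemma \ref{l:mu}(d) and Lemma \ref{l:rem}. We conclude by Lemma \ref{l:mu}(e).
\end{proof}

\subsection{The estimate for $\delta b$}
Let $\gamma$ be a characteristic, contained in $\Omega_j$ say, and let $\theta(x)=\int_x^\infty\varphi$. For $f\in L^1$ we have $(P\D_x^{-1}f)(\gamma)=\int\theta(x-\gamma)f(x)\,dx$. The last three terms in \eqref{eq-db} are $O(\Delta)$, so
\[
|\delta b(t_0,\gamma(t_0))|\lesssim\Delta_0+\eps\Delta+\left|\int_0^{t_0}\!\!\int\theta(x-\gamma(t))\,\delta(v^2)\,dx\,dt\right|.
\]

We make two replacements in this integral. Since $\theta-\chi$ is a Schwartz function, replacing $\theta$ by $\chi$ costs at most
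\[
C\|\delta v\|_{LE}\sum_k\la j-k\ra^{-2}\|v_1+v_2\|_{L^2(\Omega_k)}\lesssim\eps\Delta.
\]
To replace $v$ by $\zeta$, we write
\[
\delta(v^2)-\delta(\zeta^2)=(v_1+\zeta_1)\,\delta\rho+\rho_2\,(\delta v+\delta\zeta).
\]
By \eqref{basic}, the integral of this expression against $\chi(x-\gamma)$ at a fixed time is at most
\[
C\|\delta\rho\|_2+\|\chi(\cdot-\gamma)\rho_2\|_{H^1}\|\delta v+\delta\zeta\|_{H^{-1}}\lesssim\Delta.
\]
So the second replacement also costs $O(\eps\Delta)$. Lemma \ref{l:half} now gives
\[
\|\delta b\|_{L^\infty_{t,x}}\lesssim\Delta_0+\eps^{1/2}\Delta.
\]
With \eqref{dv}, this proves \eqref{goal}, and hence Proposition \ref{p:diff}.

\section{Energy estimates}\label{s:energy}

We call a solution \emph{smooth} if it belongs to $C([0,T];X^k)$ for every $k$. If $u$ is a smooth solution, then $v=u_x$ solves the linear equation
\begin{equation}\label{lin}
f_t+f_{xxx}+V_uf=0.
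\end{equation}
The coefficients are bounded together with all their derivatives, so \eqref{lin} is well-posed in each $H^k$ by the usual energy method. Let $U(t)$ be its solution operator. It is an isometry on $L^2$, and $v(t)=U(t)v(0)$. In particular $E$ is conserved.

\begin{proposition}\label{p:H1}
For every smooth solution $u$ and $0\leq s\leq1$,
\[
\|U(t)f_0\|_{\dot H^s}\lesssim\|f_0\|_{\dot H^s}+(Et)^{s/2}\|f_0\|_2,
\]
with an absolute constant.
\end{proposition}

\begin{proof}
We may assume that $E>0$ and $t=T>0$. The claim says that $U(T)$ is bounded for the norm $\|(ET+D^2)^{s/2}f\|_2$, so by interpolation it suffices to treat $s=1$. Let $f_0\in\bigcap_kH^k$ be real with $\|f_0\|_2=1$, and put
\[
f=U(t)f_0,\qquad M=\|f_x\|_{L^\infty_tL^2_x},\qquad\kappa=\frac{c^2}{ET^2},\qquad p=P_\kappa f,
\]
where $c\in(0,1)$ is a small absolute constant.

Integration by parts gives
\begin{equation}\label{fx}
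\frac d{dt}\int f_x^2\,dx=-\int2vf_x^2+fv_xf_x\,dx.
\end{equation}
For two solutions $f,\tilde f$ of \eqref{lin} and a weight $\phi$ which is bounded with its derivatives, \eqref{leibniz} gives
\begin{equation}\label{density}
\frac d{dt}\int\phi f\tilde f\,dx=\int(\cL_u\phi)f\tilde f-3\phi_xf_x\tilde f_x\,dx.
\end{equation}
We will take $J_\kappa f$ and $J_\kappa v$ as weights. Since $V_uf=(uf)_x-\frac12vf$,
\[
\cL_uJ_\kappa f=[P_\kappa,u]f+\tfrac12J_\kappa(vf).
\]
By \eqref{holder} and Cauchy-Schwarz,
\begin{equation}\label{Pu}
\|[P_\kappa,u]f\|_\infty\leq E^{1/2}\big\||x|^{1/2}\kappa\varphi(\kappa x)\big\|_2\|f\|_2\lesssim E^{1/2}\|f\|_2.
\end{equation}
Using \eqref{bernstein} as well, we get $\|\cL_uJ_\kappa f\|_\infty\lesssim E^{1/2}$, and likewise $\|\cL_uJ_\kappa v\|_\infty\lesssim E$.

Define the modified energy
\[
\tilde E=\int f_x^2-\tfrac23(J_\kappa v)f^2-\tfrac13(J_\kappa f)vf\,dx.
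\]
By \eqref{bernstein}, it differs from $\|f_x\|_2^2$ by $O((E/\kappa)^{1/2})=O(ET/c)$. By \eqref{fx} and \eqref{density},
\[
\frac{d\tilde E}{dt}=-\int2(P_\kappa v)f_x^2+pv_xf_x\,dx+O(E).
\]
Since $T\|P_\kappa v\|_\infty\lesssim T(\kappa E)^{1/2}=c$, integration in time yields
\begin{equation}\label{M}
M^2\lesssim\|\D_xf_0\|_2^2+c^{-1}ET+cM^2+T^{1/2}M\|pv_x\|_{L^2_{t,x}}.
\end{equation}

It remains to estimate $pv_x$. We have $p_t+p_{xxx}+V_up=e$, where
\[
e=[V_u,P_\kappa]f=[u,\D_xP_\kappa]f+\tfrac12vp+\tfrac12P_\kappa(vf).
\]
By \eqref{holder}, Young's inequality and \eqref{bernstein}, $\|e\|_2\lesssim(\kappa E)^{1/2}=c/T$. Let $\Phi=\D_x^{-1}(p^2)$, so that $0\leq\Phi\leq1$. Integrating the identity
\[
(p^2)_t+(up^2)_x+(p^2)_{xxx}=3(p_x^2)_x+2pe
\]
in $x$, we find
\[
\cL_u\Phi=3p_x^2+2\D_x^{-1}(pe)=O(\kappa M^2+c/T).
\]
Now \eqref{density}, with weight $\Phi$ and both solutions equal to $v$, gives
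\[
\|pv_x\|_{L^2_{t,x}}^2\lesssim E+ET\kappa M^2=E+c^2M^2/T.
\]
The last term of \eqref{M} is therefore $O((ET)^{1/2}M+cM^2)$. Choosing $c$ small, we conclude that $M^2\lesssim\|\D_xf_0\|_2^2+ET$.
\end{proof}

Higher norms are controlled by a standard commutator estimate.

\begin{lemma}\label{l:high}
Let $m\geq1$ be an even $C^1$ function with $0\leq\xi m'(\xi)\leq C_0m(\xi)$. Then smooth solutions satisfy
\[
\frac d{dt}\|m(D)v\|_2^2\lesssim_{C_0}\|v\|_{H^1}\|m(D)v\|_2^2.
\]
\end{lemma}

\begin{proof}
The left side equals $-2\la[m(D),V_u]v,m(D)v\ra$. Up to a constant factor, the Fourier transform of $[m(D),V_u]v$ is
\[
\int\frac{m(\xi)-m(\eta)}{\xi-\eta}(\xi+\eta)\,\hat v(\xi-\eta)\hat v(\eta)\,d\eta.
\]
(To verify this for a nondecaying coefficient $u$, replace it by $\psi(x/\ell)u$ and let $\ell\to\infty$.) If $|\xi-\eta|\leq|\eta|/2$, the multiplier is $O(m(\eta))$ by the mean value theorem. Otherwise $|\xi|+|\eta|\lesssim|\xi-\eta|$, and it is $O(m(\xi-\eta))$. We conclude by Young's inequality and $\|\hat v\|_1\lesssim\|v\|_{H^1}$.
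\end{proof}

For the pointwise bounds we follow low frequency characteristics, as in \cite[Section 4]{AA}.

\begin{lemma}\label{l:point}
Let $u$ be a weak solution with constant energy $E$. Then
\begin{equation}\label{sqrt}
|u(t,x)|\leq C(T,\|u_0\|_{Y^0})\la x\ra^{1/2}.
\end{equation}
If $u_0\in X^0$, then $u\in C([0,T];X^0)$ and \eqref{growth-infty} holds.
\end{lemma}

\begin{proof}
For $b=P_\kappa u$ we have
\[
b_t+bb_x=\tfrac12P_\kappa\D_x^{-1}(v^2)-P_\kappa v_{xx}-[P_\kappa,u]v-(J_\kappa v)(P_\kappa v).
\]
By \eqref{bernstein} and \eqref{Pu},
\[
|b_t+bb_x|\lesssim E+\kappa^{5/2}E^{1/2},\qquad|b_x|\lesssim(\kappa E)^{1/2},\qquad|u-b|\lesssim(E/\kappa)^{1/2}.
\]
With $\kappa=1$, Gr\"onwall's inequality bounds $b(t,0)$, and \eqref{holder} gives \eqref{sqrt}. If $u_0$ is bounded, we integrate along the flow of $b$ up to time $t$, with $\kappa=t^{-1/3}$, to obtain \eqref{growth-infty}. Then $\D_tPu$ is bounded, while $Jv\in C_tL^\infty_x$ by Proposition \ref{p:reg}. Hence $u\in C_tL^\infty_x$.
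\end{proof}

\section{Global well-posedness}\label{s:gwp}

We now prove Theorems \ref{t:weak}, \ref{t:gwp} and \ref{t:growth}.

\subsection{Necessity of finite energy, and uniqueness}
By Proposition \ref{p:reg}, every weak solution lies in $C([0,T];Y^0)$. In particular its initial value lies in $Y^0$.

The equation is invariant under the scaling
\begin{equation}\label{scaling}
u(t,x)\mapsto\nu^2u(\nu^3t,\nu x),\qquad\nu>0,
\end{equation}
which multiplies the energy by $\nu^5$. Given two weak solutions with the same data, we may thus assume that $\|\D_xu_i\|_{L^\infty_tL^2_x}\leq\eps$. Applying Proposition \ref{p:diff} on consecutive time intervals of length at most $\eps$ gives $u_1=u_2$.

\subsection{Smooth solutions and compactness}
We quote the following local result from \cite[Theorem 1.1 and Lemma 2.3]{AA}. For $u_0\in X^1$ there is a solution in $C([0,T];X^1)$, where $T>0$ depends only on an upper bound for $\|u_0\|_{X^1}$. If moreover $u_0\in X^k$ for an integer $k\geq2$, then this solution lies in $L^\infty([0,T];X^k)$.

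It follows, using the equation for continuity in time, that data in $X^\infty=\bigcap_kX^k$ generate smooth solutions. These are global, because Proposition \ref{p:H1} and Lemma \ref{l:point} bound their $X^1$ norm on bounded time intervals.

\begin{lemma}\label{l:compact}
Let $s\geq0$ and $T>0$. Suppose that $u_0^n\in X^\infty$ and $u_0^n\to u_0$ in $Y^s$. Then the solutions $u^n$ converge in $C([0,T];Y^s)$ to a weak solution with data $u_0$.
\end{lemma}

\begin{proof}
Write $v^n(t)=\D_xu^n(t)=U^n(t)v_0^n$. By Proposition \ref{p:H1}, the operators $U^n(t)$ are bounded on $H^\sigma$ for $0\leq\sigma\leq1$, uniformly in $n$ and $t\leq T$.

\emph{Decay in frequency.} We claim that $v^n(t)$ is uniformly bounded in $H^s$, and that
\begin{equation}\label{tight}
\lim_{\Lambda\to\infty}\sup_{n,t}\|(1-P_\Lambda)v^n(t)\|_{H^s}=0.
\end{equation}
If $s<1$, we split
\[
v^n(t)=U^n(t)(1-P_\kappa)v_0^n+U^n(t)P_\kappa v_0^n.
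\]
The first term is uniformly small in $H^s$ when $\kappa$ is large. For fixed $\kappa$ the second is uniformly bounded in $H^1$. This proves the claim.

If $s\geq1$, we take
\[
m(\xi)=\la\xi\ra^s\Big(1+\sum_{k\geq1}\frac{\xi^2}{\xi^2+\Lambda_k^2}\Big)^{1/2}.
\]
Since $\{v_0^n\}$ is precompact in $H^s$, we can choose $\Lambda_k\geq2^k$ so that $\sup_n\|m(D)v_0^n\|_2<\infty$. Lemma \ref{l:high} applies with $C_0=s+1$. With the uniform $H^1$ bound, it gives $\sup_{n,t}\|m(D)v^n(t)\|_2<\infty$. The claim follows, since $\la\xi\ra^{-s}m(\xi)\to\infty$.

\emph{Decay in space.} Given $\eta>0$, choose $f_0\in C_c^\infty$ with $\|v_0^n-f_0\|_2<\eta$ for all large $n$. For these $n$, the functions $f^n=U^n(t)f_0$ are uniformly bounded in $H^1$, and $\|v^n(t)-f^n(t)\|_2<\eta$. By \eqref{sqrt}, the weight $\phi=1-\psi(x/\ell)$ satisfies $|\cL_{u^n}\phi|+|\phi_x|\leq C\ell^{-1/2}$ for $\ell\geq1$. For large $\ell$ it vanishes on the support of $f_0$, so \eqref{density} gives
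\[
\int_{|x|\geq2\ell}f^n(t)^2\,dx\leq C\ell^{-1/2},
\]
with $C$ independent of $n$, $t$ and $\ell$. Each of the finitely many remaining $v^n$ belongs to $C_tL^2_x$. Hence $\|v^n(t)\|_{L^2(|x|\geq\ell)}\to0$ as $\ell\to\infty$, uniformly in $n$ and $t$.

\emph{Conclusion.} By the Kolmogorov-Riesz criterion, \eqref{tight} and \eqref{sqrt}, all the $u^n(t)$ lie in one compact subset of $Y^s$. On this set the topologies of $Y^s$ and $H^{-2}_{loc}$ agree. The equation bounds $u^n_t$ in $L^\infty_tH^{-2}_{loc}$, so the $u^n$ are equicontinuous with values in $Y^s$. By the Arzel\`a-Ascoli theorem the sequence is precompact in $C([0,T];Y^s)$. Every limit point is a weak solution with data $u_0$, so by uniqueness the whole sequence converges.
\end{proof}

\subsection{Existence and bounds}
Let $u_0\in Y^s$. Choose $v_0^n\in C_c^\infty$ converging to $\D_xu_0$ in $H^s$, and set $u_0^n=u_0(0)+\int_0^xv_0^n$. Then $u_0^n\in X^\infty$ and $u_0^n\to u_0$ in $Y^s$. For every $T$, Lemma \ref{l:compact} provides a solution $u\in C([0,T];Y^s)$. Conservation of energy passes to the limit, which completes the proof of Theorem \ref{t:weak}.

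For $s\leq1$, Proposition \ref{p:H1} gives \eqref{growth} for $u^n$, and hence for $u$. If $u_0\in X^s$, then Lemma \ref{l:point} gives $u\in C([0,T];X^s)$ and \eqref{growth-infty}. This proves Theorem \ref{t:growth}.

\subsection{Continuous dependence}
Let $u_0^n\to u_0$ in $Y^s$, and let $u^n$ and $u$ be the solutions. By the construction above, there are smooth solutions $\tilde u^n$ within distance $1/n$ of $u^n$ in $C([0,T];Y^s)$. Their data converge to $u_0$. Lemma \ref{l:compact} gives $\tilde u^n\to u$, and therefore $u^n\to u$, in $C([0,T];Y^s)$.

Suppose now that $u_0^n\to u_0$ in $X^s$. It remains to prove that $u^n\to u$ uniformly. By \eqref{scaling}, we may assume that all the energies are at most $\eps^2$. We write
\[
u^n-u=P(u^n-u)+J\D_x(u^n-u).
\]
The second term tends to zero uniformly, by the convergence in $Y^0$. The first does so for $0\leq t\leq\eps$, by Proposition \ref{p:diff}. Thus $u^n(\eps)\to u(\eps)$ in $X^0$, and finitely many repetitions cover any bounded time interval. This completes the proof of Theorem \ref{t:gwp}.

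\section{Ill-posedness below the energy space}\label{s:ill}

Here we prove Theorem \ref{t:ill}. Let $w$ be the smooth solution with data $w_0\in C_c^\infty$ and energy $E$. Since $w_x\in C([0,T];H^3)$, both $w_x$ and $w_{xxx}$ tend to zero as $|x|\to\infty$, uniformly for $t\leq T$. As $w$ is bounded, integrating \eqref{HS} in time gives
\begin{equation}\label{limits}
\lim_{x\to-\infty}w(t,x)=0,\qquad\lim_{x\to+\infty}w(t,x)=\tfrac12Et,
\end{equation}
again uniformly for $t\leq T$.

Now take
\[
w_0^n(x)=\frac{\log n}n\,\psi(x)\sin(nx).
\]
These data tend to zero in $L^\infty$ and in $H^\sigma$ for every $\sigma<1$, while their energies satisfy $E_n\approx(\log n)^2$. By \eqref{limits}, there are $x_n$ such that
\[
\big|w^n(t,x+x_n)-\tfrac12E_nt\big|\leq1\qquad\text{for }0\leq t\leq n,\quad x\geq-n.
\]
The translates $u^n(t,x)=w^n(t,x+x_n)$ solve \eqref{HS}, and their data have the same norms as $w_0^n$. They tend to $+\infty$ locally uniformly on $(0,\infty)\times\R$. By \eqref{limits}, the oscillation of $u^n(t)$ is at least $\frac12E_nt$. This proves the theorem.

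\end{document}
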